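\documentclass[12pt,a4paper]{article}
\usepackage[left=1.2in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\hy}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\iso}{Isom}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}

\title{Abstract hyperbolic representations of $SL_2$\\ and of isotropic simple groups}
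\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We classify the irreducible representations of $SL_2(k)$ on complex hyperbolic spaces of arbitrary dimension, for every infinite field $k$ and with no continuity assumption. More generally, we classify the minimal actions of isotropic simple algebraic groups over fields of characteristic zero on real, complex and quaternionic hyperbolic spaces. Each one extends continuously to a completion of the field over which the group has rank one. It follows that $PSL_2(\R)$ and $PSL_2(\C)$ are the only non-compact adjoint simple Lie groups with discontinuous irreducible hyperbolic representations.
\end{abstract}

\section*{Introduction}
\subsection{Context}

Two theorems govern the actions of simple groups on finite-dimensional hyperbolic spaces. By Karpelevich and Mostow \cite{Mostow}, a continuous action of a simple Lie group comes from a totally geodesic embedding. By Borel and Tits \cite{BT73}, an abstract homomorphism with Zariski dense image between isotropic simple groups is algebraic up to an embedding of fields. In infinite dimension there are many more actions, both continuous and discontinuous.

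The continuous actions on real and complex hyperbolic spaces are now understood. Exotic families were found by Delzant \& Py \cite{DP}, Monod \& Py \cite{MP} and Monod \cite{Monod}. Ruiz Stolowicz \cite{RS22} then proved that for $0<t<1$ and $0\le r\le t\pi/2$ there is a unique continuous irreducible representation $PSL_2(\R)\to\iso(\hy^\infty_\C)$ with displacement $t$ and Cartan argument $r$. The whole range, $0<t\le2$ and $|r|\le\frac\pi2\min(t,2-t)$, was determined in \cite{RS26} and independently, as reported there, by Liang, Long \& Viola. The groups $SO(1,n)$ are treated in \cite{MP,PS}. The groups $PU(1,n)$ are treated in \cite{RS22b} and by Wang \& Yang \cite{WY}. Over non-archimedean fields, continuous real representations were classified for groups acting on locally finite trees by Burger, Iozzi \& Monod \cite{BIM}, and for $PGL_2$ by Duchesne \& Simon \cite{DS}.

For all these groups continuity is a real restriction a priori, and for some of them it is known to be one. Monod showed in Theorem 1.6 of \cite{Monod} that valuations of $\R$ give discontinuous irreducible representations of $PSL_2(\R)$, and he pointed out that field automorphisms of $\C$ give others. To our knowledge, it was not known whether there are further examples, nor what happens for other groups or for quaternionic targets. (Actions of $SL_2$ over countable fields on general Gromov hyperbolic spaces are studied, up to coarse equivalence, in \cite{OOR}.) This paper answers these questions.

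\subsection{Statements}

A \emph{representation} is an arbitrary homomorphism to the isometry group of $\hy^\kappa_\F$, where $\F=\R,\C,\HH$ and $\kappa$ is any cardinal. It is \emph{irreducible} if it is non-elementary and preserves no proper $\F$-hyperbolic subspace. Two representations are \emph{equivalent} if they are conjugate by an isometry induced by a linear map. For $\F=\C$ this means a holomorphic isometry.

An irreducible complex hyperbolic representation $\rho$ of $SL_2(k)$ will be shown to have a canonical boundary map $\phi\colon\mathbf P^1(k)\to\partial\hy^\kappa_\C$. This map defines a function $K_\rho\colon k\to\C$ with $|K_\rho(1)|=1$, its \emph{kernel}. The displacement of $\rho(\mathrm{diag}(b,b^{-1}))$ is $\bigl|\log|K_\rho(b)|\bigr|$, and the Cartan argument of $(\phi(\infty),\phi(0),\phi(b))$ is $\arg K_\rho(b)$.

\begin{teo}\label{A}
Let $k$ be an infinite field. The map $\rho\mapsto K_\rho$ is a bijection from the equivalence classes of irreducible complex hyperbolic representations of $SL_2(k)$ onto the following set of functions.
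\begin{enumerate}
\item[(a)] $K(b)=|\iota b|^te^{ir\sgn(\iota b)}$, where $\iota\colon k\to\R$ is a field embedding, $0<t\le2$ and $|r|\le\frac\pi2\min(t,2-t)$.
\item[(b)] $K(b)=|\iota b|^t$, where $\iota\colon k\to\C$ is a non-real field embedding and $0<t\le2$.
\item[(c)] $K(b)=|b|$, where $|\cdot|$ is a non-trivial non-archimedean absolute value on $k$.
\end{enumerate}
The target is finite-dimensional exactly when $t=2$ or $r=\pm\pi/2$. It is separable, except in case (c) when $(k,|\cdot|)$ is not separable.
\end{teo}

For $k=\R$, case (a) is the continuous classification of \cite{RS22,RS26}. Cases (b) and (c) list all the discontinuous representations.

Theorem \ref{A} is a special case of a theorem of Borel--Tits type. Call a representation \emph{minimal} if it is non-elementary and preserves no proper hyperbolic subspace, either over $\F$ or over a smaller division algebra. For the groups considered here, every non-elementary representation restricts to a minimal one on an invariant subspace. Write $\G(k)^+$ for the subgroup of $\G(k)$ generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups.

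\begin{teo}\label{B}
Let $\G$ be an isotropic, absolutely almost simple group over an infinite field $k$. Suppose that $k$ has characteristic zero or that $\G=SL_2$. For every minimal representation $\rho$ of $\G(k)^+$ there is a non-trivial absolute value on $k$, unique up to equivalence, with completion $\hat k$ such that:
\begin{enumerate}
\item $\G$ has rank one over $\hat k$;
\item $\rho$ extends to a continuous representation of $\G(\hat k)^+$.
\end{enumerate}
Conversely, for every such completion, the continuous minimal representations of $\G(\hat k)^+$ restrict to minimal representations of $\G(k)^+$.
\end{teo}

The next theorem lists the continuous representations. In it, kernels are functions on a maximal unipotent subgroup $U$. For $\iso(\hy^n_\K)_o$ we write $U=\K^{n-1}\times\im\K$ and $\zeta(z,y)=\|z\|^2/2+y$. The polynomial $p$ is defined in Subsection \ref{sub:groups}.

\begin{teo}\label{C}
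In the setting of Theorem \ref{B}, suppose that $k$ is complete for a non-trivial absolute value and that $\G$ has $k$-rank one. The continuous minimal representations of $G=\G(k)^+$ are as follows.
\begin{enumerate}
\item If $k$ is non-archimedean, they are real. Up to equivalence there is exactly one for each $t>0$, with kernel $|p|^t$.
\item If $k=\R$ or $\C$, they factor through the adjoint group. Up to equivalence, the real and complex ones are
\begin{center}
\begin{tabular}{llll}
group & $\F$ & kernel & parameters\\\hline
$PSL_2(\R)$ & $\R$ if $r=0$, else $\C$ & $|b|^te^{ir\sgn b}$ & as in Theorem \ref{A}(a)\\
$SO(1,n)_o$, $n\ge3$ & $\R$ & $\|z\|^t$ & $0<t\le2$\\
$PU(1,n)$, $n\ge2$ & $\C$ & $\zeta^t$ or $\bar\zeta^{\,t}$ & $0<t\le1$
\end{tabular}
\end{center}
The quaternionic ones are the standard actions of $SO(1,3)_o$ and $SO(1,4)_o$ on $\hy^1_\HH$, and of $PSp(1,n)$ on $\hy^n_\HH$ for $n\ge2$. The group $F_4^{-20}$ has no non-elementary continuous representation.
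\end{enumerate}
\end{teo}

In particular, none of these groups has a minimal representation, continuous or not, on an infinite-dimensional quaternionic hyperbolic space.

\begin{cor}\label{D}
\begin{enumerate}
\item An irreducible complex hyperbolic representation of $PSL_2(\R)$ that preserves no real hyperbolic subspace is continuous.
\item Let $G$ be a connected non-compact simple Lie group with trivial centre, not isomorphic to $PSL_2(\R)$ or $PSL_2(\C)$. Then every irreducible representation of $G$, over $\R$, $\C$ or $\HH$, is continuous.
\end{enumerate}
\end{cor}

The table in Theorem \ref{C} is known from the works quoted above. We include short proofs because the quaternionic case uses them. The reduction to a parabolic subgroup comes from \cite{BIM,MP}. The function $K$ comes from \cite{RS22}, and boundary kernels in general from \cite{RS26,DS}. The main new point is that the Weyl elements force $|K|$ to be a power of an absolute value of $k$, evaluated on a polynomial. The representation therefore supplies its own topology on $k$.

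Our method needs unipotent elements, so it says nothing about anisotropic groups such as compact Lie groups. In positive characteristic we treat only $SL_2$.

\section{Preliminaries}

Subsections 1.1 and 1.2 fix conventions and recall known results. In Subsection 1.3 the kernel of a non-elementary representation is defined and its basic identities are proved.

\subsection{Hyperbolic spaces and their isometries}

Let $\mathcal H$ be a right $\F$-Hilbert space of dimension $\kappa$. Give $V=\F\oplus\mathcal H$ the form
\[B(z\oplus v,z'\oplus v')=\bar zz'-\langle v,v'\rangle,\]
which is linear in the second variable. The space $X=\hy^\kappa_\F$ is the set of positive lines, with
\[\cosh d([v],[w])=\frac{|B(v,w)|}{\sqrt{B(v,v)B(w,w)}}.\]
Its boundary $\partial X$ is the set of isotropic lines. Distinct isotropic lines are never orthogonal.

Let $\F'\subset\F$ be a real subalgebra. An \emph{$\F'$-hyperbolic subspace} is the set of positive lines meeting a closed $\F'$-subspace of $V$ that contains a positive vector and on which $B$ is $\F'$-valued.

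Let $\mathrm U(V)$ be the group of linear automorphisms preserving $B$, and $\mathrm{PU}(V)$ its quotient by the central unit scalars. The latter has index at most two in $\iso(X)$, so it contains the image of every perfect group. The group $\iso(X)$ has the topology of pointwise convergence.

An isometry is \emph{hyperbolic} if its displacement $\ell$ is positive. An action is \emph{elementary} if it fixes a point of $X\cup\partial X$ or preserves a pair of points of $\partial X$. A set of isometries is \emph{bounded} if it moves a point by a bounded amount. A finite product of bounded sets is bounded. We use the following facts (see \cite{DSU}, in particular Theorem 6.2.3).
\begin{enumerate}
\item[(H1)] A bounded group fixes a point of $X$.
\item[(H2)] An unbounded group without hyperbolic elements fixes a unique point of $\partial X$, and its orbits accumulate at that point. Hence the orbits of every unbounded group accumulate at some point of $\partial X$.
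\item[(H3)] If $g\in\mathrm U(V)$ and $g\eta=\eta\lambda$ with $\eta\neq0$ isotropic, then $\ell(g)=\bigl|\log|\lambda|\bigr|$. Hence an elementary action of a perfect group has no hyperbolic element.
\end{enumerate}

For $\F=\C$, the \emph{Cartan argument} of three distinct points of $X\cup\partial X$ is
\[\Cart([u],[v],[w])=\arg\bigl(B(u,v)B(v,w)B(w,u)\bigr)\in[-\pi/2,\pi/2].\]
It is an alternating real-valued cocycle (Chapter 7 of \cite{Goldman}).

\begin{lem}\label{gram}
Let $\Psi,\Psi'$ be complex Hermitian kernels on an infinite set, both vanishing exactly on the diagonal. Suppose that they have the same arguments of triple products $\Psi(x,y)\Psi(y,z)\Psi(z,x)$, and the same absolute cross-ratios $|\Psi(x,y)\Psi(z,w)|/|\Psi(x,z)\Psi(y,w)|$. Then $\Psi'(x,y)=\overline{j(x)}\Psi(x,y)j(y)$ for some $\C^*$-valued function $j$.
\end{lem}
\begin{proof}
Fix distinct $x_0,x_1,x_2$. Multiplying by such a function, arrange that $\Psi(x_0,x)=1$ for $x\ne x_0$ and that $|\Psi(x_1,x_2)|=1$. The triple products and cross-ratios involving $x_0$ then determine all other values.
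\end{proof}

\subsection{Isotropic simple groups}\label{sub:groups}

From now on $k$ and $\G$ are as in Theorem \ref{B}, and $G=\G(k)^+$. For the structure theory see \cite{BT65,BT73} and Chapter I of \cite{Margulis}. The group $G$ is perfect and Zariski dense in $\G$. It is generated by the $k$-points of the unipotent radicals of any two opposite proper parabolic $k$-subgroups, and it has a Bruhat decomposition.

Suppose for the rest of this subsection that $\G$ has $k$-rank one. Let $\Omega$ be the set of proper parabolic $k$-subgroups. For $x\in\Omega$, let $U_x$ be the group of $k$-points of its unipotent radical. It acts simply transitively on $\Omega\setminus\{x\}$, so $G$ is doubly transitive on $\Omega$.

Fix distinct $0,\infty\in\Omega$ and put $U=U_\infty$, $U^-=U_0$. Let $\mathbf M$ be the intersection of the two parabolic subgroups. It is the centralizer of a one-dimensional split torus $\mathbf S$. Put $M=G\cap\mathbf M(k)$, so that the stabilizer of $\infty$ in $G$ is $P=M\ltimes U$. The group $M$ is Zariski dense in $\mathbf M$, because $G$ meets the big cell in $U^-MU$.

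For $u\in U\setminus\{1\}$, let $u_1,u_2\in U^-$ be the elements with $u_1u0=\infty$ and $u_2\infty=u^{-1}0$. Then
\[\mu(u)=u_1uu_2\]
exchanges $0$ and $\infty$.

Let $\fz$ and $\fz^-$ be the highest and lowest weight spaces of $\mathbf S$ in the Lie algebra $\fg$, and put $q=\dim\fz$. The Lie algebra of $U$ is $\fu=\fv\oplus\fz$, where $\fv$ is the remaining positive weight space, possibly zero. We have $U=\exp(\fv)\exp(\fz)$. For $SL_2$ in any characteristic, $\fv=0$, $\fz=k$ and $\exp(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.

\begin{lem}\label{structure}
\begin{enumerate}
\item The space $\fz$ is the centre of $\fu$, and it is an absolutely irreducible $\mathbf M$-module.
\item There is a cocharacter $h$ of $\mathbf S$, with weight $1$ on $\fv$ and $2$ on $\fz$, such that
\[h(a)=\mu(\exp az)\,\mu(\exp z)^{-1}\in M\qquad(a\in k^*,\ z\in\fz\setminus\{0\}).\]
\end{enumerate}
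\end{lem}
\begin{proof}
For $SL_2$ this is a matrix computation, with $h(a)=\mathrm{diag}(a,a^{-1})$. Assume that the characteristic is zero.

1. The module $\fg$ is absolutely irreducible. By highest weight theory, its $\fu$-invariants form an absolutely irreducible $\mathbf M$-module. This module contains $\fz$, so it equals $\fz$.

2. By the graded Jacobson--Morozov theorem, $z$ lies in an $\mathfrak{sl}_2$-triple whose other elements are in $\mathrm{Lie}(\mathbf M)$ and $\fz^-$. The resulting morphism $SL_2\to\G$ maps the diagonal torus to a split torus of $\mathbf M$, hence into $\mathbf S$. This cocharacter has weight $2$ on $\fz$, so it does not depend on $z$. The formula holds because it holds in $SL_2$.
\end{proof}

Let $\delta(m)=\det(\Ad(m)|_\fz)$ for $m\in\mathbf M$. Let $\mathrm{pr}\colon\fg\to\fz$ be the projection along the other weight spaces. With respect to fixed bases, define
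\[p(g)=\det\bigl(\mathrm{pr}\circ\Ad(g)\colon\fz^-\to\fz\bigr).\]
For $SL_2$, $p(\exp b)=-b^2$. The polynomial $p$ is invariant under left and right multiplication by $U^-$. Hence $p(u)=p(\mu(u))\ne0$ for $u\in U\setminus\{1\}$. Since $\fz^-$ is dual to $\fz$, we obtain
\begin{equation}\label{eq:p}
p(mum^{-1})=\delta(m)^2p(u),\qquad \frac{p(u)}{p(u')}=\delta\bigl(\mu(u)\mu(u')^{-1}\bigr).
\end{equation}

The next result is the existence of the Bruhat--Tits building in rank one. For $SL_2$ and for local fields it is in \cite{BrT}. For arbitrary complete fields it was conjectured by Tits, and its proof was completed in \cite{MSV,Struyve}. It is used only in Subsection \ref{sub:nonarch}.

\begin{teo}\label{tree}
Let $k$ be complete for a non-trivial non-archimedean absolute value, and let $\G$ have $k$-rank one. Then $G$ acts by isometries on an $\R$-tree $T$, and $\Omega$ embeds equivariantly in the set of ends of $T$. Every element of $U_x$ fixes a ray pointing to $x$. After scaling the metric, every $m\in M$ translates the line $(0,\infty)$ towards $\infty$ by $\log|\delta(m)|$.
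\end{teo}

\subsection{Non-elementary representations of $G$}

Fix a non-elementary representation $\rho\colon G\to\mathrm{PU}(V)$. We write $gx$ for $\rho(g)x$. At first no assumption is made on the rank.

\begin{prop}\label{boundary}
The group $\G$ has $k$-rank one. Each $U_x$ is unbounded, contains no hyperbolic element, and fixes a unique point $\phi(x)\in\partial X$. The map $\phi\colon\Omega\to\partial X$ is equivariant and injective.
\end{prop}
\begin{proof}
In characteristic zero, a unipotent element $u$ is conjugate in $G$ to $u^4$, by the Jacobson--Morozov theorem. In positive characteristic it has finite order. In both cases $\ell(\rho(u))=0$.

Let $\mathbf Q,\mathbf Q^-$ be opposite proper parabolic $k$-subgroups. Let $N,N^-$ be the groups of $k$-points of their unipotent radicals, and let $L=G\cap\mathbf Q\cap\mathbf Q^-$. Suppose that $N$ is bounded. Both $N$ and $N^-$ are finite products of root groups, and opposite root groups are conjugate in $G$. So $N^-$ is bounded as well.

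If $L$ is bounded, then $G\cap\mathbf Q=LN$ is bounded. So is $G$, which is a finite union of double cosets of this subgroup. This contradicts (H1). If $L$ is unbounded, there are $l_j\in L$ and $\xi\in\partial X$ with $l_jx\to\xi$ for all $x\in X$. Choose $x$ fixed by $N$. Then every $l_jx$ is fixed by $N$, so $N$ fixes $\xi$. Similarly $N^-$ fixes $\xi$. Hence $G$ fixes $\xi$, again a contradiction.

Therefore $N$ is unbounded, and by (H2) it fixes a unique point $\xi_{\mathbf Q}\in\partial X$. If $\mathbf Q\subset\mathbf Q'$, their unipotent radicals are nested, so $\xi_{\mathbf Q}=\xi_{\mathbf Q'}$. In rank at least two the Tits building is connected, so $\xi_{\mathbf Q}$ would be independent of $\mathbf Q$ and fixed by $G$. Hence the rank is one. The map $\phi$ is equivariant and non-constant, so it is injective by double transitivity.
\end{proof}

\begin{lem}\label{lift}
For every $u\in U_x$, the isometry $\rho(u)$ has a unique lift $\tilde u\in\mathrm U(V)$ that is the identity on the line $\phi(x)$.
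\end{lem}
\begin{proof}
Take $x=\infty$. By (H3), any lift of $\rho(u)$ multiplies a generator of $\phi(\infty)$ by a unit scalar. This proves the lemma for $\F=\R,\C$.

For $\F=\HH$, these scalars define a homomorphism $\theta\colon P\to\HH^*/\R^*=SO(3)$, and we must show that $\theta(U)=1$. The group $R=h(k^*)U$ is solvable, and a solvable subgroup of $SO(3)$ is virtually abelian. So $R$ has a normal subgroup $R_0$ of finite index $j$ with $\theta(R_0)$ abelian. Choose $a$ with $a^{2j}\ne1$ and put $s=h(a)^j\in R_0$. For $v\in\fv$ and $z\in\fz$,
\[[s,\exp v]=\exp((a^j-1)v),\qquad[s,\exp z]=\exp((a^{2j}-1)z).\]
Thus $U=[s,U]$. This gives first $U\subset R_0$, and then $U\subset[R_0,R_0]\subset\ker\theta$.
\end{proof}

By uniqueness, $u\mapsto\tilde u$ is a homomorphism on each $U_x$ and is compatible with conjugation by lifts of elements of $G$.

Choose $\eta_1\in\phi(\infty)$ and $\eta_2\in\phi(0)$ with $B(\eta_1,\eta_2)=1$. Let $E=\eta_1^\perp\cap\eta_2^\perp$, a Hilbert space for $\langle\cdot,\cdot\rangle=-B$. For $u\in U$ write
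\[\eta(u)=\tilde u\eta_2=\eta_1K(u)+\eta_2+c(u),\qquad c(u)\in E.\]
This is the unique vector of $\phi(u0)$ with $B(\eta_1,\eta(u))=1$. The function
\[K(u)=B(\eta_2,\eta(u))\]
is the \emph{kernel} of $\rho$. Another choice of $\eta_1,\eta_2$ replaces $K$ by $\bar\lambda K\lambda$ with $\lambda\in\F^*$. We call this a \emph{rescaling}. For $\F=\C$ we have $\arg K(u)=\Cart(\phi(\infty),\phi(0),\phi(u0))$.

Let $\tilde M$ be the group of all lifts of elements of $\rho(M)$. Define $\sigma\colon\tilde M\to\F^*$ by $\tilde m\eta_1=\eta_1\sigma(\tilde m)$, so that $\tilde m\eta_2=\eta_2\overline{\sigma(\tilde m)}^{\,-1}$. Put
\[\chi(m)=|\sigma(\tilde m)|,\qquad\nu(u)=|K(u)|^{1/2},\qquad\tilde\mu(u)=\tilde u_1\tilde u\tilde u_2,\qquad o=[\eta_1+\eta_2].\]

\begin{prop}\label{identities}
For $u,u'\in U$ (different from $1$ in 4.\ and 5.) and $m\in M$:
\begin{enumerate}
\item $K(u^{-1}u')=B(\eta(u),\eta(u'))=\overline{K(u)}+K(u')-\langle c(u),c(u')\rangle$.
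\item $\cosh d(o,uo)=|1+K(u)/2|$.
\item $K(mum^{-1})=\sigma(\tilde m)K(u)\overline{\sigma(\tilde m)}$.
\item $\sigma\bigl(\tilde\mu(u)\tilde\mu(u')^{-1}\bigr)=K(u)K(u')^{-1}$.
\item $\sigma\bigl(\tilde\mu(u)\tilde m\tilde\mu(u)^{-1}\bigr)=K(u)\overline{\sigma(\tilde m)}^{\,-1}K(u)^{-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Points 1.--3.\ follow by expanding the definitions. Since $\tilde u_1$ and $\tilde u_2$ fix $\eta_2$, we have $B(\eta_2,\tilde\mu(u)\eta_2)=K(u)$. As $\mu(u)$ exchanges $0$ and $\infty$, it follows that
\[\tilde\mu(u)\eta_2=\eta_1K(u).\]
Apply the operators in 4.\ and 5.\ to $\eta_1$ and use this formula.
\end{proof}

Point 1.\ shows that $K$ vanishes only at $1$, that $K(u^{-1})=\overline{K(u)}$ and that $2\re K=\|c\|^2$. With the Cauchy--Schwarz inequality and point 3., this gives
\begin{equation}\label{eq:nu}
\nu(uu')\le\nu(u)+\nu(u'),\qquad\nu(u^{-1})=\nu(u),\qquad\nu(mum^{-1})=\chi(m)\nu(u).
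\end{equation}
Point 1.\ also says that $K$ is of \emph{negative type}: the kernel $\overline{K(u)}+K(u')-K(u^{-1}u')$ is of positive type. By point 2.\ and $\re K\ge0$, a subset of $U$ is bounded if and only if $K$ is bounded on it, and $u_jo\to o$ if and only if $K(u_j)\to0$.

\section{Classification of the representations}

Subsection 2.1 shows that the kernel is a complete invariant. Theorem \ref{B} is proved in Subsection 2.2, and Theorem \ref{C} in Subsections 2.3 and 2.4. The last subsection deduces Theorem \ref{A} and Corollary \ref{D}.

\subsection{A complete invariant}

The following proposition adapts the uniqueness arguments of \cite{RS22,RS26}.

\begin{prop}\label{invariant}
Let $\rho$ be non-elementary.
\begin{enumerate}
\item If $K$ takes values in a subalgebra $\F'$, then the closed $\F'$-span of $\eta_1$ and the $\eta(u)$ defines an invariant $\F'$-hyperbolic subspace. The representation is irreducible if and only if these vectors are total in $V$. It is minimal if and only if, in addition, the values of $K$ generate $\F$ as a real algebra.
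\item Two irreducible representations over $\F$ are equivalent if and only if their kernels agree up to rescaling.
\item If $\rho$ is minimal, then an element of $\mathrm{PU}(V)$ fixing $\phi(\Omega)$ pointwise is trivial.
\end{enumerate}
\end{prop}
\begin{proof}
The lifts of elements of $U$ fix $\eta_1$ and permute the $\eta(u)$. The lifts of elements of $U^-$ fix $\eta_2$ and permute the representatives $v$ of the points of $\phi(\Omega\setminus\{0\})$ with $B(\eta_2,v)=1$. These representatives are $\eta_1$ and the $\eta(u)K(u)^{-1}$ with $u\ne1$. In both cases the permutation is the one given by the action on $\Omega$.

1. The span is invariant by the above, since $U$ and $U^-$ generate $G$. Conversely, by (H2) every invariant $\F'$-hyperbolic subspace has $\phi(\Omega)$ in its boundary. Choosing $\eta_1,\eta_2$ in the underlying $\F'$-subspace forces all the $\eta(u)$ to lie in it, and so $K$ is $\F'$-valued. The two criteria follow.

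2. Equivalent representations have the same kernel up to rescaling. If the kernels are equal, Proposition \ref{identities}(1) gives a $B$-preserving isomorphism matching the vectors $\eta_1,\eta(u)$ of the two representations. By the first paragraph it intertwines the actions of $U$ and $U^-$.

3. Suppose that a lift sends $\eta_1$ to $\eta_1\lambda$. Then it sends each $\eta(u)$ to $\eta(u)\bar\lambda^{-1}$, so $K(u)=\lambda^{-1}K(u)\bar\lambda^{-1}$. Hence $|\lambda|=1$ and $\lambda$ commutes with all the values of $K$. So $\lambda$ is central and the lift is scalar.
\end{proof}

By 1., a non-elementary representation restricts to a minimal one with the same kernel, called its \emph{minimal part}. The next lemma is a form of the deformation of boundary kernels in \cite{RS26}.

\begin{lem}\label{deform}
Let $K_0$ be the kernel of a non-elementary complex hyperbolic representation of $G$. Let $t>0$ and $|s|\le1$. If $K=|K_0|^te^{is\arg K_0}$ is of negative type, then it is the kernel of an irreducible complex hyperbolic representation.
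\end{lem}
\begin{proof}
The GNS construction gives a Hilbert space $E$ and a map $c$ with total image that satisfy Proposition \ref{identities}(1). In $V=\eta_1\C\oplus\eta_2\C\oplus E$ we obtain a total family of isotropic vectors $v_\infty=\eta_1$, $v_{u0}=\eta(u)$, indexed by $\Omega$.

The absolute cross-ratios of this family are the $t$-th powers of those for $K_0$. Its Cartan arguments are $s$ times those for $K_0$. This is clear for triples containing $\infty$, and follows for the others from the cocycle identity. Both invariants are therefore $G$-invariant.

By Lemma \ref{gram}, each $g\in G$ is induced by an element of $\mathrm{PU}(V)$, which is unique by totality. Since $K$ is unbounded, $U$ and $U^-$ are unbounded, with unique fixed points $[\eta_1]\ne[\eta_2]$. So the representation is non-elementary. It is irreducible and its kernel is $K$.
\end{proof}

\subsection{Extending representations to a completion}

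Let $\rho$ be non-elementary. Define
\[|a|_\rho=\chi(h(a))^{1/2}\quad(a\in k^*),\qquad|0|_\rho=0.\]

\begin{prop}\label{absolute}
The function $|\cdot|_\rho$ is a non-trivial absolute value on $k$. Let $\hat k$ be the completion and $\hat U$ the group of $\hat k$-points of the unipotent radical. Then $K$ and $u\mapsto\eta(u)$ extend continuously to $\hat U$. There is $C>0$ such that
\begin{equation}\label{eq:main}
\chi(m)^q=|\delta(m)|_\rho\quad(m\in M),\qquad|K(u)|^q=C\,|p(u)|_\rho\quad(u\in\hat U).
\end{equation}
\end{prop}
\begin{proof}
Lemma \ref{structure}(2) and Proposition \ref{identities}(4) give the first identity below. The second follows from \eqref{eq:nu}, applied to $m=h(a)$.
\begin{equation}\label{eq:scale}
\nu(\exp az)=|a|_\rho\,\nu(\exp z)\quad(z\in\fz),\qquad\nu(\exp av)=|a|_\rho^2\,\nu(\exp v)\quad(v\in\fv).
\end{equation}
The function $|\cdot|_\rho$ is multiplicative by definition. It satisfies the triangle inequality by \eqref{eq:scale} and \eqref{eq:nu}.

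Choose bases $(v_i)$ of $\fv$ and $(z_j)$ of $\fz$. The map $(a,b)\mapsto\prod\exp(a_iv_i)\prod\exp(b_jz_j)$ is an isomorphism of varieties onto the unipotent radical. In these coordinates,
\[\nu(u)\le C'\Bigl(\sum|a_i|_\rho^2+\sum|b_j|_\rho\Bigr).\]
As $\nu$ is unbounded, the absolute value is non-trivial. Moreover $K(u)\to0$ as $u\to1$ in the topology it defines. By Proposition \ref{identities}(1),
\begin{align*}
\|c(u')-c(u)\|^2&=2\re K(u^{-1}u'),\\
K(u')-K(u)&=K(u^{-1}u')+\langle c(u),c(u')-c(u)\rangle.
\end{align*}
So $c$ and $K$ map sequences of $U$ that converge in $\hat U$ to Cauchy sequences. Since $U$ is dense in $\hat U$, they extend continuously. The relations \eqref{eq:nu} and \eqref{eq:scale} persist.

Thus $z\mapsto\nu(\exp z)$ is a non-zero seminorm on $\fz\otimes\hat k$. Its null space is $M$-invariant. Since $M$ is Zariski dense in $\mathbf M$, Lemma \ref{structure}(1) shows that this null space is zero. The seminorm is therefore a norm, and it is equivalent to a coordinate norm because $\hat k$ is complete.

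An element $m\in M$ multiplies this norm by $\chi(m)$. Hence $|\delta(m)|_\rho^j\le C''\chi(m)^{qj}$ for all $j\in\mathbb Z$, with $C''$ independent of $j$. This is the first formula of \eqref{eq:main}. By Proposition \ref{identities}(4) and \eqref{eq:p}, for $u,u'\in U\setminus\{1\}$,
\[\left|\frac{K(u)}{K(u')}\right|^q=\chi\bigl(\mu(u)\mu(u')^{-1}\bigr)^q=\left|\frac{p(u)}{p(u')}\right|_\rho.\]
The second formula follows, first on $U$ and then on $\hat U$ by continuity.
\end{proof}

\begin{prop}\label{rank}
The group $\G$ has rank one over $\hat k$.
\end{prop}
\begin{proof}
We may assume that the characteristic is zero. Let $\mathbf S'\supset\mathbf S$ be a maximal $\hat k$-split torus, so that $\mathbf S'\subset\mathbf M$. Let $e\in\fu\otimes\hat k$ be a non-zero weight vector of $\mathbf S'$, of weight $\beta$. We claim that $\nu(\exp e)\ne0$.

If $e\in\fz\otimes\hat k$, this was shown in the previous proof. Otherwise $e\in\fv\otimes\hat k$, and by Lemma \ref{structure}(1) there is $e'\in\fv\otimes\hat k$ with $[e,e']\ne0$. For $a\in k^*$, the element $\exp[e,e']$ is the commutator of $\exp(ae)$ and $\exp(a^{-1}e')$. Therefore
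\[0<\nu(\exp[e,e'])\le2|a|_\rho^2\,\nu(\exp e)+2|a|_\rho^{-2}\,\nu(\exp e').\]
Letting $|a|_\rho\to\infty$ proves the claim.

By \eqref{eq:main}, $p(\exp e)\ne0$. By \eqref{eq:p}, $\delta^2$ is then trivial on $\ker\beta$. So every weight of $\mathbf S'$ in $\fu$ is a rational multiple of $\delta|_{\mathbf S'}$. The identity component of $\ker\delta|_{\mathbf S'}$ thus centralizes $\fu$, and by duality also the opposite algebra. These two algebras generate $\fg$, so this torus is trivial. Hence $\dim\mathbf S'=1$.
\end{proof}

\begin{lem}\label{continuity}
Let $|\cdot|$ be a non-trivial absolute value on $k$, and give $G$ the associated topology. If $\rho$ is continuous, then $|\cdot|$ is equivalent to $|\cdot|_\rho$. The converse holds if $k$ is complete and $\rho$ is irreducible.
\end{lem}
\begin{proof}
Let $\rho$ be continuous, $|a|<1$ and $z\in\fz\setminus\{0\}$. Then $\exp(a^jz)o\to o$, so $|a|_\rho<1$ by \eqref{eq:scale}. This implies that the two absolute values are equivalent.

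Conversely, suppose that they are equivalent. The maps $u\mapsto\tilde u\eta(u')=\eta(uu')$ are continuous. By totality, $u\mapsto ux$ is continuous for $x$ in a dense subset of $X$, and hence for all $x$. So $\rho|_U$ is continuous.

Finitely many subspaces $\Ad(g_i)\fu$, with $g_i\in G$, span $\fg$. In characteristic zero this holds because the span of all conjugates is an ideal, and for $SL_2$ it is immediate. The map $(u_i)\mapsto\prod g_iu_ig_i^{-1}$ is then a submersion at the identity. By the implicit function theorem over complete fields \cite{Serre}, it has a continuous local section there. So $\rho$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take the absolute value $|\cdot|_\rho$. Point 1.\ is Proposition \ref{rank}. Put $\hat G=\G(\hat k)^+$ and $\hat\Omega=\hat U0\cup\{\infty\}$. Extend $\phi$ to $\hat\Omega$ by $\hat\phi(u0)=[\eta(u)]$.

For $u\in\hat U$, the assignment $\eta_1\mapsto\eta_1$, $\eta(u')\mapsto\eta(uu')$ preserves $B$ on a total family. It defines $\tilde u\in\mathrm U(V)$ with $\hat\phi\circ u=\tilde u\circ\hat\phi$. Fix $w\in G$ exchanging $0$ and $\infty$. The identity $\hat\phi\circ w=\rho(w)\circ\hat\phi$ holds on $\Omega$. It holds on $\hat\Omega\setminus\{0,\infty\}$ by density and continuity.

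The group $\hat G$ is generated by $\hat U$ and $w$. So for each $g\in\hat G$ there is $\hat\rho(g)\in\mathrm{PU}(V)$ with $\hat\phi\circ g=\hat\rho(g)\circ\hat\phi$. It is unique by Proposition \ref{invariant}(3). Hence $\hat\rho$ is a homomorphism extending $\rho$. Its kernel function is the continuous extension of $K$, so $\hat\rho$ is continuous by Lemma \ref{continuity}. The same lemma gives the uniqueness of the absolute value.

For the converse, $G$ is dense in $\hat G$ because $U$ and $U^-$ are dense in their completions. For a continuous representation of $\hat G$, the two groups therefore preserve the same hyperbolic subspaces and the same finite subsets of $X\cup\partial X$.
\end{proof}

\subsection{Non-archimedean fields}\label{sub:nonarch}

Let $k$ be complete and non-archimedean, let $T$ be the tree of Theorem \ref{tree}, and let $\rho$ be continuous and non-elementary. By Lemma \ref{continuity} and \eqref{eq:main}, after rescaling $|K|=|p|^t$ for some $t>0$.

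Let $x,y,z\in\Omega$ be distinct. The element of $U_x$ taking $y$ to $z$ fixes a ray and maps the line $(y,x)$ onto $(z,x)$. It therefore fixes the centre of the tripod $x,y,z$.

\begin{lem}\label{bounded}
The stabilizer in $G$ of the centre of a tripod of $\Omega$ is bounded for $\rho$.
\end{lem}
\begin{proof}
Identify the line $(0,\infty)$ with $\R$, oriented towards $\infty$. For $u\in U\setminus\{1\}$, let $\tau_u$ be the centre of the tripod $\infty,0,u0$. The fixed set of $u$ in this line is $[\tau_u,\infty)$. In particular $\tau_{u^{-1}}=\tau_u$.

By the observation above, $u_1$ and $u_2$ also fix $\tau_u$. So $\mu(u)$ acts on the line as the reflection in $\tau_u$. Theorem \ref{tree} and \eqref{eq:p} now give
\[\log|p(u)|-\log|p(u')|=2(\tau_u-\tau_{u'}).\]

By double transitivity it suffices to consider $\tau=\tau_u$. Write $\mu=\mu(u)$, and denote stabilizers of $\tau$ by a subscript. By the last formula $|p|$ is bounded on $U_\tau$, so $U_\tau$ is bounded. If $m\in M_\tau$, then $|\delta(m)|=1$, so $\chi(m)=1$ and $m$ fixes $o$. An element $u'm\in P_\tau$ fixes a ray pointing to $\infty$, and so does $u'$. Hence $m\in M_\tau$. It follows that $P_\tau=U_\tau M_\tau$ is bounded.

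Let $g\in G_\tau$. Replacing $g$ by $\mu g$ if necessary, assume that $\tau$ lies on the line from $g\infty$ to $\infty$. Then $g\infty=u'0$ with $u'\in U_\tau$, so $g\in u'\mu P_\tau$. Thus $G_\tau\subset\{1,\mu^{-1}\}U_\tau\mu P_\tau$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $u\in U\setminus\{1\}$ and $(x,y,z)=(\infty,0,u0)$. By Lemma \ref{bounded} and (H1), the stabilizer of the centre of this tripod fixes a point $[e]\in X$. Choose representatives $v_x,v_y,v_z$ of $\phi(x),\phi(y),\phi(z)$ with $B(e,v_x)=B(e,v_y)=B(e,v_z)=1$.

The lift $\tilde u$ fixes $v_x$ and preserves the line $[e]$. Since $B(e,v_x)=1$, it fixes $e$. Hence $\tilde uv_y=v_z$, and $B(v_x,v_y)=B(v_x,v_z)$. Call this number $\beta_x$. The same argument applies after permuting $x,y,z$, and defines $\beta_y$ and $\beta_z$. Hermitian symmetry gives
\[\beta_x=\overline{\beta_y}=\beta_z=\overline{\beta_x}.\]
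So the three numbers are equal and real. For the choice $\eta_1=v_x\beta_x^{-1}$, $\eta_2=v_y$ we find $K(u)=\beta_y\in\R$, and being real is unaffected by rescaling. As $\re K\ge0$, we conclude that $K=|p|^t$. By Proposition \ref{invariant}, a minimal representation is real and is determined by $t$.

For existence, let $t>0$. By Proposition 1.5 and Theorem 1.3 of \cite{Monod}, which extend \cite{BIM}, there is a real hyperbolic representation of $G$ with a point $x$ such that $\cosh d(x,gx)=e^{t\,d_T(\tau,g\tau)}$ for a fixed $\tau\in T$. It multiplies the displacements in $T$ by $t$, so it is non-elementary by (H3). Comparing the displacements of the elements $h(a)$ gives $|\cdot|_\rho=|\cdot|^{\pm qt}$. A negative power of $|\cdot|$ violates the triangle inequality, so the sign is positive. The minimal part thus has kernel $|p|^t$, and it is continuous by Lemma \ref{continuity}.
\end{proof}

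\subsection{Lie groups}

Now $k=\R$ or $\C$, and $\rho$ is continuous and non-elementary. Modulo its centre, $G$ is $\iso(\hy^n_\K)_o$, where $\K$ is $\R$, $\C$, $\HH$ or the octonions $\mathbb O$. Here $\Omega=\partial\hy^n_\K$, and $SO(1,3)_o$ is regarded as $PSL_2(\C)$. The kernel $K$ is continuous by Proposition \ref{absolute} and Lemma \ref{continuity}. For $\K\ne\mathbb O$, the tautological representation has kernel $\zeta$, up to the choice of coordinates. By \eqref{eq:main}, $|K|$ is then proportional to a positive power of $|\zeta|$.

Let $Y\subset\hy^n_\K$ be a totally geodesic subspace of dimension at least two whose boundary contains $0$ and $\infty$. It determines a rank one group $G'$ mapping to $G$, with unipotent subgroup $U'\subset U$. Since $K$ is unbounded on $U'$, the resulting representation of $G'$ is non-elementary, and its kernel is $K|_{U'}$.

If $\re K$ vanishes on $U$, then $c=0$. By Proposition \ref{identities}(1), $K$ is then an injective continuous homomorphism $U\to\im\F$. We call such a kernel \emph{imaginary}.

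\begin{lem}\label{commutative}
If $G$ is $SL_2(\R)$, $SL_2(\C)$ or $SU(1,2)$, then $K$ is imaginary or takes values in a commutative subalgebra of $\F$.
\end{lem}
\begin{proof}
Assume that $\F=\HH$. The group $M$ is $\R^*$ or $\C^*$, so its image in $SO(3)$ is abelian and is not a Klein four-group. This image therefore lies in a circle, and $\sigma(\tilde M)$ lies in a subfield $\C\subset\HH$.

If $\sigma$ is real, Proposition \ref{identities}(4) shows that the values of $K$ lie on a real line, and we are done. Otherwise, point 5.\ of that proposition shows that each $K(u)$ with $u\ne1$ normalizes $\C$. So it lies in $\C$ or in $j\C\subset\im\HH$. By point 4., the same alternative holds for all $u$.
\end{proof}

When $K$ takes values in $\C$, Proposition \ref{invariant}(1) lets us work over $\C$. Proposition \ref{identities}(3) then reads $K(mum^{-1})=\chi(m)^2K(u)$.

Two classical facts are needed. For $t>0$, the function $\|z\|^t$ on a non-zero Euclidean space is of negative type if and only if $t\le2$ \cite{Schoenberg}. For $t>0$ and $|r|\le\pi/2$, the function $|b|^te^{ir\sgn b}$ on $\R$ is of negative type if and only if
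\begin{equation}\label{eq:stable}
t\le2\quad\text{and}\quad|r|\le\tfrac\pi2\min(t,2-t).
\end{equation}
The second fact is the description of the characteristic exponents of strictly stable laws (see the introduction of \cite{Zolotarev}).

\begin{prop}\label{lie}
After rescaling, and for a suitable embedding of $\C$ in $\F$ when $K$ is not real, the following hold.
\begin{enumerate}
\item For $SL_2(\R)$, $K(b)=|b|^te^{ir\sgn b}$ with $(t,r)$ satisfying \eqref{eq:stable}.
\item For $\K=\R$ and $n\ge3$, either $K(z)=\|z\|^t$ with $t\le2$, or $K$ is imaginary, $\F=\HH$ and $n\le4$.
\item For $\K=\C$ and $n\ge2$, $K=\zeta^t$ with $t\le1$.
\item For $\K=\HH,\mathbb O$ and $n\ge2$, we have $\K=\F=\HH$, and $c(U)$ spans a finite-dimensional space.
\end{enumerate}
\end{prop}
\begin{proof}
1. An imaginary kernel is linear on $\R$. So by Lemma \ref{commutative}, $K$ is complex-valued in all cases. Its argument is invariant under multiplication by squares, and $K(-b)=\overline{K(b)}$. This gives the formula, and \eqref{eq:stable} holds because $K$ is of negative type.

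2. The group $M$ is transitive on $U\setminus\{1\}$, so $\re K/|K|$ is constant. If this constant is zero, $K$ embeds $\R^{n-1}$ linearly in $\im\F$, which is the second alternative. Otherwise apply Lemma \ref{commutative} to $G'=SL_2(\C)$: the restriction of $K$ to $U'=\C$ is complex-valued. Conjugation by $h(i)$ gives $K(b)=K(-b)=\overline{K(b)}$ on $U'$. So the constant is $1$, and $K=\|z\|^t$ with $t\le2$.

3. First let $n=2$. Since $U$ is not abelian, $K$ is not imaginary, so it is complex-valued. The $M$-orbits in $U\setminus\{1\}$ are the level sets of $\arg\zeta$. Hence $\arg K=f(\arg\zeta)$ for a continuous odd function $f$ on $[-\pi/2,\pi/2]$. By double transitivity, $\Cart\circ\phi=f\circ\Cart$ on all triples of $\Omega$.

Take $u$ with $\alpha=\arg\zeta(u)>0$, take $u'=(z',0)$ with $z'\ne0$, and put $\gamma=\arg\zeta(u^{-1}u')$. The cocycle identity for $\infty,0,u0,u'0$, in the source and in the target, gives
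\[f(\alpha+\gamma)=f(\alpha)+f(\gamma).\]
As $z'$ runs along a ray from $0$ to infinity, $\gamma$ takes every value in $(-\alpha,0)$. So $f$ is additive, and $f(\alpha)=s\alpha$ with $|s|\le1$. Thus $K=|\zeta|^te^{is\arg\zeta}$. Applying 1.\ to the centre of $U$ gives $|s|\le t\le2$.

To see that $|s|=t$, we use the two-circle argument of Wang \& Yang (Proposition 3.6 of \cite{WY}). Identify $\Omega$ with the unit sphere of $\C^2$. By Lemma \ref{gram}, the points $\phi(x)$ have representatives with Gram kernel
\[|1-\langle x,y\rangle|^t\,e^{is\arg(1-\langle x,y\rangle)}.\]
Average these vectors over $N$ equally spaced points on each of the two coordinate circles. As $N\to\infty$, the Gram matrix of the two averages tends to $\left(\begin{smallmatrix}A&1\\1&A\end{smallmatrix}\right)$, where
\[A=\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|^t\cos\bigl(s\arg(1-e^{i\theta})\bigr)\,d\theta.\]
For $|s|=t$ the integrand is $\re(1-e^{i\theta})^t$, whose mean is $1$. For $|s|<t\le2$ the integrand is larger almost everywhere, so $A>1$ and the matrix is positive definite. This is impossible in signature $(1,\kappa)$. Hence $|s|=t\le1$, and $K=\zeta^t$ for one of the two embeddings of $\C$.

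For general $n$, every element of $U$ lies in the subgroup $U'$ of some $G'=SU(1,2)$, and $U'$ contains the centre of $U$. The restriction of $K$ to this centre is not real, and it determines the scale, the exponent and the embedding of $\C$. So $K=\zeta^t$ on all of $U$.

4. By 3., applied to a subgroup $G'=SU(1,2)$, the kernel is not real on the centre $\im\K$ of $U$. This centre is the subgroup $U'$ of a group locally isomorphic to $SO(1,4)$ or $SO(1,8)$. By 2., $\K=\F=\HH$ and $K$ is imaginary and linear on the centre. In particular the exponent in 3.\ is $t=1$.

Every $(z,y)\in U$ lies, together with $(0,y)$, in the subgroup $U'$ of some $SU(1,2)$. Hence $K(z,y)=\|z\|^2/2+K(0,y)$ after rescaling. Thus $\langle c(u),c(u')\rangle$ is a polynomial in $(u,u')$, and so it is a kernel of finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $\rho$ be minimal. The centre of $G$ acts trivially by Proposition \ref{invariant}(3). By Propositions \ref{lie} and \ref{invariant}, either $\rho$ is determined by a kernel in the table, or $\F=\HH$ and $X$ is finite-dimensional.

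In the imaginary case of Proposition \ref{lie}(2) we have $c=0$, so $X=\hy^1_\HH$. In case (4) of that proposition, the Karpelevich--Mostow theorem gives an invariant totally geodesic copy of $\hy^n_\HH$, which is all of $X$ by minimality. In both cases the action is standard. Conversely, these standard actions are minimal because their kernels generate $\HH$.

Each function in the table is of negative type. For the first two rows this was recalled above. For the last row and $t<1$, note that $e^{-\lambda\zeta}$ is of positive type for $\lambda>0$ and that
\[\zeta^t=\frac t{\Gamma(1-t)}\int_0^\infty(1-e^{-\lambda\zeta})\lambda^{-1-t}\,d\lambda.\]
Apply Lemma \ref{deform} to the tautological action on $\hy^1_\C$, to the complexification of the action on $\hy^n_\R$, and to the action on $\hy^n_\C$, respectively. The minimal parts of the resulting representations have the listed kernels. They are continuous by Lemma \ref{continuity}, and pairwise inequivalent by Proposition \ref{invariant}(2).
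\end{proof}

\subsection{The group $SL_2(k)$ and automatic continuity}

\begin{proof}[Proof of Theorem \ref{A}]
For $\F=\C$, rescaling multiplies $K$ by a positive constant, which we fix by $|K(1)|=1$. Then $|K(b)|=\chi(h(b))$, so the displacement is as described in the introduction by (H3). The map $\rho\mapsto K_\rho$ is injective on equivalence classes by Proposition \ref{invariant}(2).

Apply Theorem \ref{B} to the minimal part of $\rho$. By Ostrowski's theorem, $\hat k$ is $\R$, $\C$ or non-archimedean. In these three cases Theorem \ref{C} shows that $K_\rho$ has the form (a), (b) or (c), respectively. Conversely, each listed function is the kernel of a continuous minimal real or complex representation of $SL_2(\hat k)$. Restrict it to $SL_2(k)$, and complexify it if it is real. The result is irreducible, with the required kernel.

It remains to find the dimension, which is one more than that of the closed span of $c(k)$. If $r=\pm\pi/2$, then $c=0$. If $t=2$, then $c$ is the restriction of a real linear map on $\R$ or $\C$. In the other archimedean cases, $\re\langle c(b),c(b')\rangle$ is a positive multiple of
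\[|\iota b|^t+|\iota b'|^t-|\iota b-\iota b'|^t.\]
For $0<t<2$ this kernel is strictly positive definite on non-zero points \cite{Schoenberg}, so the dimension is infinite. In case (c), choose $b_j\ne0$ with distinct absolute values. Then
\[\langle c(b_i),c(b_j)\rangle=\min(|b_i|,|b_j|)+\delta_{ij}|b_i|,\]
which is strictly positive definite, so the dimension is again infinite. Finally, $\|c(b)-c(b')\|^2=2\re K(b-b')$, which gives the assertion on separability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
1. By Proposition \ref{invariant}(1) the kernel is not real, so we are in case (a) of Theorem \ref{A}. The only field embedding $\R\to\R$ is the identity. Lemma \ref{continuity} then gives continuity.

2. Write $G=\G(k)^+$ with $k=\R$ or $\C$ and $\G$ absolutely simple, of absolute rank at least two. Let $\rho$ be irreducible. Proposition \ref{boundary} excludes $k=\C$.

Suppose that $|\cdot|_\rho$ is not equivalent to the usual absolute value of $\R$. Then there is $x_0\in\R$ with $|x_0|>1$ and $|x_0|_\rho<1$. Let $x$ be a large even power of $x_0$. Then $x-1$ is a square in $\R$, because it is positive. Also $1-x$ is a square in $\hat k$, because it is close to $1$. So $-1$ is a square in $\hat k$, and $\hat k$ contains a copy of $\C$ as an $\R$-algebra. Hence $\G$ splits over $\hat k$, which contradicts Proposition \ref{rank}.

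Therefore $|\cdot|_\rho$ is equivalent to the usual absolute value, and $\rho$ is continuous by Lemma \ref{continuity}.
\end{proof}

\end{document}
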